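\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{On Decay Products of Generic Toric Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the infrared phase of $U(1)^r$ Gauged Linear Sigma Models with generic large charges, for any $r$ and any complex dimension $d$, in Type 0 and Type II strings. Almost every model of height at most $T$ has $(f\kappa+o(1))(\log T)^{d-1}$ decay products of a given type. Here $f$ is the number of facets of its toric cone and $\kappa$ is an explicit integral. For threefolds we classify the Calabi--Yau decay products. Every $L^{a,b,c}$ arises from a positive fraction of unstable conifolds, while $Y^{p,q}$ arises from an orbifold only for $q=p-1$. We also answer a question of Sarkar and Singh: any finite list of abelian orbifolds occurs in a single phase of almost every model.
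\end{abstract}

\section{Introduction}

Closed string tachyons localised at a singularity provide one of the few settings in which the decay of a space can be followed to its end \cite{aps,vafa}. For toric singularities this is done with Witten's Gauged Linear Sigma Model (GLSM) \cite{witten}. As the Fayet--Iliopoulos (FI) parameters run, the singularity breaks into milder ones, which move apart. We call the pieces left in the far infrared its decay products.

The basic example has one $U(1)$ and four fields, with charges
\begin{equation}
Q=(n_1,n_2,-n_3,-n_4),\qquad n_i>0 .
\label{conifold}
\end{equation}
If the charges sum to zero, this is the Calabi--Yau cone over a space $L^{a,b,c}$, a family which includes the $Y^{p,q}$ \cite{ms,labc}. Otherwise it is an unstable conifold \cite{nar1}. With three charges of the same sign one obtains an orbifold of $\C^3$, whose decays were studied in \cite{mnp,mn}. Narayan \cite{nar2} gave examples of unstable conifolds that decay to the supersymmetric conifold and to $Y^{p,q}$ spaces. Sarkar and Singh \cite{ss}, building on \cite{sarkar}, showed how to read off the local geometries in the phases of a $U(1)^r$ model with arbitrary charges from its Lagrangian. They also asked whether the procedure can be reversed, so as to produce a GLSM with prescribed orbifolds in its phases.

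These methods treat one charge matrix at a time. They do not say which singularities can be decay products, or what a typical model decays to. We prove three results on these questions.

Result A is a law of large numbers for the decay products of each type, in any rank and dimension. To leading order their number depends only on the size of the charges and on the number of facets of the toric cone. For instance, a generic unstable conifold has $4/3$ times as many as a generic orbifold with charges of the same size.

Result B sorts all toric Calabi--Yau threefolds by one integer, the least number $\rho$ of sides of a convex polygon that has the same lattice points as the toric diagram. Those with $\rho=3$ are produced in growing numbers by almost every model. Those with $\rho\ge4$ are produced a bounded number of times on average, and never by a cone with fewer than $\rho$ facets.

Result C answers the question of \cite{ss}. Almost every charge matrix contains any given finite list of abelian orbifolds in one phase. For orbifolds of $\C^3$, charges of the form (\ref{conifold}) suffice.

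Decay products correspond to the bounded facets of the convex hull of the lattice points in a cone. For \emph{simplicial} cones, that is for orbifolds, this hull is a Klein polyhedron and much is known. The case $d=2$ goes back to Heilbronn \cite{heilbronn}. Kontsevich and Suhov \cite{ks} used ergodicity of the diagonal flow to obtain face frequencies for irrational cones. Karpenkov \cite{karpenkov} expressed such frequencies by the integral that appears below, and \cite{aa} is a recent treatment in $\R^3$. Illarionov \cite{ill1,ill2} found the mean number of facets of a given type over integer lattices of given determinant, for $d=3$, and for any $d$ if the facet has an interior lattice point. David and Shapira \cite{ds} proved equidistribution of the associated divergent orbits. What we add is the treatment of non-simplicial cones, which have no diagonal symmetry group, together with the GSO projection. Our law holds for almost every individual model and needs no interior point. The factor $f$ resembles the count of flags in the theory of random polytopes \cite{bb}.

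Section 2 recalls the toric description of the flow and specifies what generic means. Section 3 contains the three results, their proofs and examples. Section 4 lists what remains open.

\section{The GLSM Flow and Singular Spaces}

The description of the flow in this section is standard \cite{witten,mn,nar2}. As in \cite{ss}, we use the classical Higgs branch with one loop running FI parameters. We therefore follow one chiral ring, and we do not count Coulomb vacua.

Let $Q$ be an integer $r\times n$ matrix with coprime maximal minors, where $r\ge1$ and $d=n-r\ge2$. Matrices related by $GL_r(\Z)$ define the same model. The quotient of $\Z^n$ by the rows of $Q$ is a lattice $N\cong\Z^d$, generated by the images $e_1,\dots,e_n$ of the basis vectors. The singularity is the toric variety of the cone $\sigma$ generated by the $e_j$. A linear functional $\ell$ on $N$ is recorded by the vector
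\[
m=(m_1,\dots,m_n),\qquad m_j=\ell(e_j).
\]
This identifies the dual lattice with $M=V\cap\Z^n$, where $V=\ker Q\subset\R^n$. We assume that $V$ meets the open positive orthant, so that $\sigma$ is pointed.

For Type II strings each row of $Q$ must have an even sum \cite{nar1,nar2}. Equivalently, there is a homomorphism $\chi:N\to\Z_2$ with $\chi(e_j)=1$ for all $j$. A field with toric vector $v$ can be added without spoiling this condition exactly when $\chi(v)=1$. We call $v\in N$ \emph{allowed} if $\chi(v)=1$ in Type II, and if $v\ne0$ in Type 0.

The enlarged GLSM has a field $\phi_v$ for each $v$ in the set $S$ of allowed vectors in $\conv(0,e_1,\dots,e_n)$. These are the original fields together with the tachyonic and marginal blow up modes. Its charges $\widehat Q^a_v$ are the integer relations among the vectors of $S$. Write the D-term equations as
\[
\sum_v\widehat Q^a_v|\phi_v|^2=\xi_a,\qquad \xi_a=-\sum_v\widehat Q^a_v\eta_v .
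\]
Their solutions are
\begin{equation}
|\phi_v|^2=x(v)-\eta_v\ \ge0,\qquad x\in M\otimes\R .
\label{moment}
\end{equation}
This is a polyhedron in $x$. For generic $\eta$, exactly $d$ fields vanish at each vertex. The geometry there is the orbifold whose cone is generated by their vectors. These are the local geometries computed in \cite{ss}.

The running $\xi_a\to\xi_a+\frac1{2\pi}\sum_v\widehat Q^a_v\log(\mu/\mu_0)$ sends $\eta_v\to\eta_v+t$, where $t=\frac1{2\pi}\log(\mu_0/\mu)$ grows in the infrared. The stable phases are those adjacent to the flow ray $\eta_v=t$. On that ray, the vertices of (\ref{moment}) are the points $t\ell/h$ with the following properties:
\begin{quote}
$\ell\in M$ is primitive and positive on $\sigma\setminus\{0\}$, $h$ is its minimum over the allowed vectors of $\sigma$, and the allowed vectors attaining this minimum span $N\otimes\R$.
\end{quote}
Here $S$ could be replaced by all allowed vectors of $\sigma$, because the others have the form $\sum\lambda_je_j$ with $\lambda_j\ge0$ and $\sum\lambda_j>1$.

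Let $F$ be the convex hull of the minimising vectors. We call the cone over $F$, or simply $\ell$, a \emph{decay product} of \emph{level} $h$. The bare FI parameters resolve the decay products by marginal blow ups of fixed size. We do not count these partial resolutions as further decay products.

Choose a basis of $N$, such that in Type II $\chi$ is the parity of the last coordinate. Let $\Gamma$ be $GL_d(\Z)$ in Type 0, and the stabiliser of $\chi$, of index $2^d-1$, in Type II. The \emph{type} $\tau$ of a decay product is the $\Gamma$-orbit of $F$, and $\Aut\tau$ is the finite stabiliser of $F$. The supersymmetric types are $F=P\times\{1\}$, where $P\subset\R^{d-1}$ is a lattice polytope. They are the Calabi--Yau cones $X_P$ with toric diagram $P$.

We say that a polytope $\Pi\supset F$ in the hyperplane of $F$ \emph{cuts out} $F$ if every allowed vector in $\conv(0,\Pi)$ lies in $F$. Thus $F$ gives a decay product exactly when the section of $\sigma$ by its hyperplane is a polytope cutting out $F$. For $X_P$ this says that the section has the same lattice points as $P$. If $\Pi$ cuts out $F$, then so does every polytope sufficiently close to a slight dilation of $\Pi$ about an interior point, because the lattice is discrete.

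Finally we specify the ensemble. The \emph{height} of a model is
\[
H(Q)=\sqrt{\det QQ^{\rm t}} .
\]
It equals the covolume of $M$, so $H^2$ is the sum of the squares of the $d\times d$ determinants formed from the $e_j$. Consider the open set of subspaces $V$ which meet the open positive orthant and have no vanishing Pl\"ucker coordinate. Inside one of its connected components, fix a compact set $\Omega$ with non-empty interior and boundary of measure zero. The number $f$ of facets of $\sigma$ is constant on $\Omega$.

Let $\cM(T)$ be the set of models, of Type 0 or Type II as the case may be, with $V\in\Omega$ and $H\le T$. We write $\langle\cdot\rangle_T$ for the average over $\cM(T)$. A property holds for \emph{almost every} model if it holds for a fraction of $\cM(T)$ tending to one. For $r=1$, $H$ is the length of the charge vector. One can then choose $\Omega$ to cover all but an arbitrarily small fraction of the charge vectors with given signs. Our statements about fractions of models therefore apply to the whole family (\ref{conifold}).

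\section{GLSM Analysis of Generic Decays}

We start with the example $Q=(1,3,-5,-11)$ of \cite{ss}. In the basis $e_2,e_3,e_4$ we have $e_1=(-3,5,11)$. The functionals $(1,1,1)$ and $(5,1,1)$ are positive on $\sigma\setminus\{0\}$. They equal one on the triangles $e_2e_3e_4$ and $e_1e_3e_4$ respectively, and the cones over these triangles fill $\sigma$. The second triangle has determinant $3$ and contains the lattice point $(e_1+e_3+e_4)/3$. The decay products are therefore $\C^3$ and the supersymmetric $\C^3/\Z_3$, in both string theories.

For large charges the list becomes long, and it obeys a simple law. For a type $\tau$ represented by $F$, define
\begin{equation}
\kappa_\tau=\frac{1}{d!\,Z\,|\Aut\tau|}\int\frac{dx_1\cdots dx_d}{|\det(x_1,\dots,x_d)|^{d}} .
\label{kappa}
\end{equation}
The integral runs over ordered $d$-tuples of points in the hyperplane of $F$ whose convex hull cuts out $F$. The measure $dx$ is normalised so that Lebesgue measure at the point $\theta x$ is $\theta^{d-1}d\theta\,dx$. The constant $Z$ is $\zeta(2)\cdots\zeta(d)$ in Type 0, and $2^d-1$ times this in Type II. By the remark on dilations, $\kappa_\tau>0$ exactly when some simplex cuts out $F$.

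\medskip\noindent
{\bf Result A.} {\it Let $\cT$ be any set of types of level at most $h_0$, for example one type or all supersymmetric types. Let $\cN(Q)$ be the number of decay products with type in $\cT$. Then $\kappa=\sum_{\tau\in\cT}\kappa_\tau$ is finite, and}
\begin{equation}
\lim_{T\to\infty}\left\langle\,\left|\frac{\cN(Q)}{(\log T)^{d-1}}-f\kappa\right|\,\right\rangle_T=0 .
\label{law}
\end{equation}

The idea is that nearly all decay products belong to one of $f$ sectors, in each of which a rescaling makes $\sigma$ nearly simplicial. We give the proof in five steps. Put $L=\log T$. The positive constants $c,C$, and those implied by $O$, $\ll$ and $\asymp$, may depend on $d,n,h_0,\Omega$ and on other parameters held fixed, but not on $Q$ or $T$.

\medskip\noindent
{\bf Step 1: decay products are separated.}
The argument is in the spirit of Hayes and Larman \cite{hl}. It applies to a pointed cone with arbitrary real generators $y_1,\dots,y_n$, for which decay products are defined as in section 2.

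Let $\ell\neq\ell'$ be decay products of levels $h,h'\le h_0$. Some vertex $v$ of $F$ has $\ell'(v)\ge h'+1$, since otherwise the two hyperplanes would coincide. As $v$ is a non-negative combination of generators, some $y_i$ satisfies
\[
\ell'(y_i)/h'\ \ge\ (1+1/h_0)\,\ell(y_i)/h .
\]
The same inequality with primed and unprimed quantities exchanged holds for some $y_j$. Hence
\begin{equation}
\log\frac{\ell'(y_i)}{\ell'(y_j)}-\log\frac{\ell(y_i)}{\ell(y_j)}\ \ge\ 2\log(1+1/h_0).
\label{sep}
\end{equation}
So if each of these logarithmic ratios is confined to an interval of given length, the number of decay products is bounded in terms of that length, $n$ and $h_0$ alone.

\medskip\noindent
{\bf Step 2: the sectors.}
Since $\Omega$ is compact, any $d$ of the $e_j$ form a basis in which the others have bounded coordinates. Each facet of $\sigma$ contains exactly $d-1$ of the $e_j$, and we label it by the set $I$ of their indices. The dual cone $V\cap\R^n_{\ge0}$ is generated by $f$ unit vectors, one for each facet. The vector belonging to $I$ vanishes on $I$, and its other components are bounded below. Expand a vector $m$ of the dual cone in these generators, with non-negative coefficients, and keep the largest term. This gives a facet $I$ with
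\begin{equation}
m_j\ge c\,|m|\qquad\text{for all }j\notin I .
\label{sector}
\end{equation}
We then say that $\ell$ lies in sector $I$. For each $I$ we fix a relabelling of the fields with $I=\{1,\dots,d-1\}$, and define the \emph{position} $z\in\R^{d-1}$ of $\ell$ by
\[
z_i=\log(m_d/m_i).
\]

Let $\ell$ be a decay product in sector $I$. The pyramid $\sigma\cap\{\ell\le h\}$ is the convex hull of $0$ and the points $he_j/m_j$. By (\ref{sector}), these have bounded coordinates in the basis $e_1/m_1,\dots,e_d/m_d$. The volume of the pyramid is thus $\ll H/(m_1\cdots m_d)$. It contains a lattice simplex, so its volume is at least $1/d!$. Therefore
\begin{equation}
m_1\cdots m_d\ll T .
\label{product}
\end{equation}
Define
\[
u_d(z)=\frac1d\Big(L+\sum_iz_i\Big),\qquad u_i(z)=u_d(z)-z_i\quad(i<d).
\]
Then (\ref{product}) gives $\log m_i\le u_i(z)+C$. Since $m_i\ge1$, and by (\ref{sector}), the position obeys
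\begin{equation}
z_i\ge-C,\qquad u_i(z)\ge-C .
\label{region}
\end{equation}
The $u_i$ sum to $L$, and the Jacobian of $z$ with respect to $u_1,\dots,u_{d-1}$ has absolute value $d$. The region $z_i\ge0$, $u_i\ge0$ is the part of the simplex $\{u_i\ge0,\ \sum u_i=L\}$ in which $u_d$ is largest. Its volume in $z$ is therefore $L^{d-1}/(d-1)!$.

Fix a positive integer $R$, and tile $\R^{d-1}$ by the cubes $z+[0,R)^{d-1}$ with $z\in R\Z^{d-1}$. Call a cube \emph{good} if all $z_i$ and $u_i$ are at least $\sqrt L$ on it. The number of good cubes is
\begin{equation}
(1+o(1))\,\frac{L^{d-1}}{(d-1)!\,R^{d-1}} ,
\label{cubes}
\end{equation}
and the rest of the region (\ref{region}) is covered by $O(L^{d-3/2})$ cubes. By Step 1 and (\ref{sector}), each cube holds $O(1)$ decay products of sector $I$.

If the position of $\ell$ relative to $I$ lies in a good cube, then $m_i\le e^{-\sqrt L}|m|$ for $i\in I$. For large $T$, $\ell$ then lies in sector $I$ and in no other. Let $\cN_{I,z}$ count the decay products with type in $\cT$ whose position relative to $I$ lies in the cube at $z$. We have shown that, for every model in $\cM(T)$,
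\begin{equation}
\cN=\sum_I\ \sum_{z\ {\rm good}}\cN_{I,z}+O(L^{d-3/2}).
\label{split}
\end{equation}

\medskip\noindent
{\bf Step 3: the lattice is random at every position.}
Let $G$ be the group of real $d\times d$ matrices of determinant $\pm1$, and let $\cX=G/\Gamma$. A point $g\Gamma$ of $\cX$ is the lattice $g\Z^d$ together with its allowed vectors. Normalise Haar measure $dg$ by
\[
db/|\det b|^d=dg\;d\log|\det b|,\qquad b=|\det b|^{1/d}g\in GL_d(\R).
\]
By the Minkowski--Siegel volume formula \cite{siegel}, $\cX$ then has volume $Z$. Integrals over $\cX$ will use the probability measure $dg/Z$.

A model with a choice of basis is an integer $d\times n$ matrix $E=(e_1,\dots,e_n)$ whose columns generate $\Z^d$. In Type II its last row is odd. Models are the $\Gamma$-orbits of such matrices, and $\Gamma$ acts freely. Write
\[
E=B\,({\bf 1}\,|\,U),\qquad H=|\det B|\,J(U),\qquad J(U)=\sqrt{\det({\bf 1}+UU^{\rm t})} .
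\]
The entries of $U$ serve as coordinates on $\Omega$. Define
\[
a_z=e^{\sum_i z_i/d}\,{\rm diag}(e^{-z_1},\dots,e^{-z_{d-1}},1),\qquad
\Lambda_Q(z)=|\det B|^{1/d}a_zB^{-1}\Gamma\in\cX .
\]
We claim that $|\cM(T)|\sim c_\Omega T^n$ with $c_\Omega>0$. We also claim that
\begin{equation}
\big\langle\varphi(\Lambda_Q(z))\big\rangle_T\longrightarrow\int_\cX\varphi
\label{equi}
\end{equation}
for bounded continuous $\varphi$, whenever $z=z(T)$ has $z_i\ge0$ and $\min_i u_i(z)\to\infty$. Results of this kind for $z=0$ are due to Schmidt and to Marklof \cite{schmidt2,marklof}. We need $z$ of order $L$, and give a direct proof.

We begin with a crude count, as in \cite{schmidt1}. A rank $d$ lattice in $\Z^n$ with successive minima $\lambda_1\le\dots\le\lambda_d$ has covolume $\asymp\prod\lambda_i$, and a basis with lengths $\ll\lambda_i$. Adding multiples of the first vector to the last gives at least $\lambda_d/\lambda_1$ such bases. There are $\ll\prod\lambda_i^n$ integer $d$-tuples with these lengths. Summing over dyadic values of the $\lambda_i$, the number of lattices with covolume at most $T$ and $2^k\le\lambda_d/\lambda_1<2^{k+1}$ is
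\begin{equation}
\ll(k+1)^{d-2}\,2^{-k}\,T^n .
\label{crude}
\end{equation}
In particular there are $O(T^n)$ lattices in all.

Now let $\varphi$ have compact support. Write $\varphi(g\Gamma)=\sum_{\gamma\in\Gamma}\psi(g\gamma)$, with $\psi$ continuous and of compact support on $G$. Put $s=T^{1/d}a_z={\rm diag}(e^{u_i(z)})$ and $B=bs$. Then
\begin{equation}
\sum_{Q\in\cM(T)}\varphi(\Lambda_Q(z))=\sum_E\psi\big(|\det b|^{1/d}b^{-1}\big)\;
{\bf 1}\big[U\in\Omega,\ |\det b|\,J(U)\le1\big].
\label{unfold}
\end{equation}
As a function of $(b,U)$, the summand is independent of $T$ and $z$. By (\ref{crude}), the terms with $H\le\delta T$ contribute $O(\delta^nT^n)$, and we shall let $\delta\to0$ at the end. Without them, the summand is Riemann integrable and $b$ ranges over a compact subset of $GL_d(\R)$.

A bounded change of $E$ changes $b$ by $O(\|s^{-1}\|)$. It changes $U$ by $O(\|B^{-1}\|)=O(\|s^{-1}\|)$. By hypothesis $\|s^{-1}\|\to0$. The sum over $E$ in any fixed congruence class is therefore a Riemann sum whose mesh tends to zero. Since $dE=T^n|\det b|^r\,db\,dU$, it equals the density of the class times
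\begin{equation}
T^n\left(\frac Zn\int_\Omega\frac{dU}{J(U)^n}\int_\cX\varphi+o(1)\right).
\label{riemann}
\end{equation}

The columns of $E$ generate $\Z^d$ exactly when $E$ has rank $d$ modulo every prime. Impose this for the primes up to $K$, along with the parity condition in Type II. These are congruence conditions. Their density has a positive limit as $K\to\infty$, because the factor at an odd prime $p$ is $\prod_{j=r+1}^n(1-p^{-j})$, with $r\geq1$, and the factor at $2$ is positive.

If $E$ passes this test without generating $\Z^d$, its rows span a sublattice of some index $k>K$ in a primitive lattice of covolume at most $T/k$. Let $\nu(k)$ be the number of sublattices of index $k$ in $\Z^d$. Each $\Gamma$-orbit contributes at most $\sup|\varphi|$, so these matrices contribute
\[
\ll T^n\sum_{k>K}\nu(k)k^{-n}.
\]
This is a tail of the convergent series $\sum_k\nu(k)k^{-n}=\zeta(n)\zeta(n-1)\cdots\zeta(r+1)$. Letting $K\to\infty$, we find that (\ref{unfold}) equals $T^n(c_\Omega\int_\cX\varphi+o(1))$. Here $c_\Omega$ is a fixed positive multiple of $\int_\Omega J^{-n}dU$, and does not depend on $z(T)$.

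It remains to identify the total mass, and for this we take $z=0$. Up to scale, the dual of $\Lambda_Q(0)$ is the projection of $M$ to the first $d$ coordinates. This projection has bounded distortion on $\Omega$. By (\ref{crude}) and Mahler's compactness criterion, for each $\delta>0$ all but $\delta T^n$ of the $\Lambda_Q(0)$ lie in a fixed compact set. Letting $\varphi$ increase to $1$ gives $|\cM(T)|\sim c_\Omega T^n$. This proves (\ref{equi}) for $\varphi$ of compact support. It extends to bounded continuous $\varphi$ because the limit is a probability measure.

\medskip\noindent
{\bf Step 4: counting in a window.}
Let $y=(y_1,\dots,y_n)$ generate a pointed cone in $\R^d$, with $y_1,\dots,y_d$ the standard basis. A \emph{window} is a finite list of inequalities $\ell(y_i)\le\alpha\,\ell(y_j)$, strict or not. Fix $y^0$, and suppose that $y_i^0\ne\alpha y_j^0$ in each inequality. Suppose also that, for $y$ near $y^0$, the window bounds all the ratios $\ell(y_i)/\ell(y_j)$. For $\Lambda\in\cX$, count the decay products of the cone that lie in the window and have type in $\cT$. This count is bounded, by Step 1.

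For almost every $\Lambda$, the count is constant near $(\Lambda,y^0)$. Indeed, in the window all $\ell(y_j)\asymp|\ell|$, so the pyramid $\{\ell\le h\}$ has diameter $\ll1/|\ell|$. Its volume is at least $1/d!$, so $|\ell|$ is bounded above. Near a fixed lattice $|\ell|$ is also bounded below. Hence only finitely many dual vectors and lattice vectors enter the count. Their integer pairings do not change under deformation. The count can thus jump only if a non-zero lattice vector lies on the boundary of the cone, or a non-zero dual vector gives equality in a window condition. Both occur on null sets of $\Lambda$.

Now take $y^0_j=y_d$ for $j>d$, so that the cone is the positive orthant. Take the window in which the position lies in $[0,R)^{d-1}$, and call the count $\Phi_R(\Lambda)$. Applying $a_k$ to the lattice shifts all positions by $-k$, so
\begin{equation}
\Phi_R(\Lambda)=\sum_{k\in\{0,\dots,R-1\}^{d-1}}\Phi_1(a_k\Lambda).
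\label{ergsum}
\end{equation}

We compute the mean of $\Phi_1$. A decay product of type $\tau$ for $g\Gamma$ has the form $g\gamma F$, with $\gamma$ determined up to $\Aut\tau$. So $\tau$ contributes $1/(Z|\Aut\tau|)$ times the Haar measure of the set of $g$ for which $gF$ is a decay product in the window. Write the columns of $b=g^{-1}$ as $\theta_ix_i$, with $x_i$ in the hyperplane of $F$. The conditions are that $\theta_i>0$, that the $x_i$ cut out $F$, and that $z_i=\log(\theta_d/\theta_i)\in[0,1)$. On $GL_d(\R)$ we have
\[
\frac{db}{|\det b|^d}=\prod_i\frac{d\theta_i}{\theta_i}\ \frac{\prod_i dx_i}{|\det x|^d}
=\frac1d\;d\log|\det b|\;dz\;\frac{\prod_i dx_i}{|\det x|^d}.
\]
Haar measure is invariant under inversion, so comparison with (\ref{kappa}) gives
\begin{equation}
\int_\cX\Phi_1=(d-1)!\,\kappa .
\label{mean}
\end{equation}
Since $\Phi_1$ is bounded, $\kappa$ is finite.

Moore's theorem \cite{moore} states that a closed non-compact subgroup of $SL_d(\R)$ acts ergodically on any quotient of $SL_d(\R)$ by a lattice subgroup. The space $\cX$ is such a quotient, since $\Gamma$ contains an element of determinant $-1$. The mean ergodic theorem for the group $\{a_k:k\in\Z^{d-1}\}$, together with (\ref{ergsum}) and (\ref{mean}), gives
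\begin{equation}
\lim_{R\to\infty}\int_\cX\left|\frac{\Phi_R}{R^{d-1}}-(d-1)!\,\kappa\right|=0 .
\label{erg}
\end{equation}

\medskip\noindent
{\bf Step 5: summing the windows.}
For a good cube at $z$, apply the map $|\det B|^{1/d}a_zB^{-1}$. It takes $N$ to $\Lambda_Q(z)$, and $e_1,\dots,e_d$ to the coordinate axes. Any other $e_j=\sum_iU_{ij}e_i$ goes to a positive multiple of
\[
y_j=\big(e^{-z_1}U_{1j}/U_{dj},\ \dots,\ e^{-z_{d-1}}U_{d-1,j}/U_{dj},\ 1\big).
\]
Here $U_{dj}\ge c$, because $I$ is a facet. Thus $y\to y^0$ uniformly as $T\to\infty$, and $\cN_{I,z}$ is the window count for $(\Lambda_Q(z),y)$.

By Steps 3 and 4 and the continuous mapping theorem, the bounded variable $\cN_{I,z}$ converges in distribution to $\Phi_R$. This holds along every sequence of good cubes, and hence uniformly over them. Equations (\ref{cubes}) and (\ref{split}) and the triangle inequality now give
\[
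\limsup_{T\to\infty}\left\langle\left|\frac{\cN}{L^{d-1}}-f\kappa\right|\right\rangle_T
\le\frac{f}{(d-1)!}\int_\cX\left|\frac{\Phi_R}{R^{d-1}}-(d-1)!\,\kappa\right| .
\]
Letting $R\to\infty$ and using (\ref{erg}) completes the proof of Result A.

\medskip
As a check, take $d=2$ in Type 0, and let $P=[0,k]$, which is the supersymmetric $\C^2/\Z_k$. Then $f=|\Aut\tau|=2$, and
\[
f\kappa_\tau=\frac1{\zeta(2)}\int_{-1}^0\!dx_1\int_k^{k+1}\!\frac{dx_2}{(x_2-x_1)^2}
=\frac6{\pi^2}\log\frac{(k+1)^2}{k(k+2)} .
\]
This agrees with the classical count of partial quotients equal to $k$ \cite{heilbronn}, since every second partial quotient is the length of an edge of the hull.

Let us draw some consequences. For $r=1$ and $d=3$, orbifolds have $f=3$ and unstable conifolds have $f=4$, which gives the ratio $4/3$. For a supersymmetric type, both the integral in (\ref{kappa}) and $\Aut\tau$ are the same in the two string theories. The Type II coefficient is thus $1/(2^d-1)$ times the Type 0 one, or $1/7$ for threefolds.

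Further, almost every model has at least $\exp(c(\log T)^{d-1})$ stable phases. To see this, take a supersymmetric type which is a simplex with an interior lattice point. In each decay product of this type pick such a point $v$, and set $\eta_v=\pm1$ independently. Keep the other $\eta$ small and generic. For large $t$, the inequality (\ref{moment}) for $v$ defines a facet for the upper sign and is redundant for the lower sign. The choices therefore give distinct phases.

\medskip
We now turn to threefolds, and to the types with $\kappa_\tau=0$. For a lattice polygon $P$, let $\rho(P)$ be the least number of sides of a convex polygon with the same lattice points. This is the relaxation complexity of Kaibel and Weltge \cite{kw}, which can be computed efficiently in the plane \cite{ahs}. Let $\cN_P$ be the number of decay products equal to $X_P$, and $\kappa_P$ the constant (\ref{kappa}) for this type.

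\medskip\noindent
{\bf Result B.} {\it Let $d=3$, in Type 0 or Type II.
\begin{enumerate}
\item[(i)] If $\rho(P)=3$, almost every model has $\cN_P=(f\kappa_P+o(1))(\log T)^2$, with $\kappa_P>0$.
\item[(ii)] If $\rho(P)\ge4$, then $\cN_P$ converges in distribution as $T\to\infty$, and $\langle\cN_P\rangle_T$ has a finite limit.
\item[(iii)] $X_P$ is a decay product of some toric singularity whose cone has $f$ facets if and only if $\rho(P)\le f$. If $\rho(P)\le4$, it is a decay product of a fraction of the unstable conifolds that stays bounded away from zero as $T\to\infty$, for every choice of $\Omega$.
\end{enumerate}}

Part (i) is contained in Result A. For the other parts, note that Step 3 applies to small balls inside $\Omega$. Hence the pair $(\Lambda_Q(0),V)$ has a limiting distribution, which is the product of Haar measure and a positive density on $\Omega$.

We prove (iii) first. If $X_P$ is a decay product, the section of $\sigma$ is an $f$-gon cutting out $P$, so $\rho(P)\le f$. Conversely, let $\rho(P)\le f$. Dilating a minimal polygon slightly and trimming its corners gives a convex $f$-gon $\Pi$ which cuts out $P$ and contains $P$ in its interior. Take generators of the cone over $\Pi\times\{1\}$, adding one interior vector if $f=3$. They determine a point $(\Lambda_0,V_0)$, and $X_P$ is a decay product for all nearby $(\Lambda,V)$. It is therefore a decay product for a positive fraction of the models, whenever $V_0$ is interior to $\Omega$. Any two cones over convex quadrilaterals are linearly equivalent. So for $n=f=4$ we can scale and order the generators to obtain any prescribed $V_0$. This proves (iii).

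For (ii) we need two facts about polygons. First, a polygon lying between two adjacent lattice lines has $\rho=3$. It is equivalent to the convex hull of $(0,0),(a,0),(b,1),(0,1)$, with $a\ge1$ and $b\ge0$. For large $X$, it is cut out by the vertical axis and the two lines joining $(X,\frac12)$ to $(a,0)$ and to $(b,1)$.

Second, if $\rho(P)\ge4$, all polygons cutting out $P$ lie in a fixed disc. Otherwise they contain points tending to infinity in some limiting direction $w$. The interior of the half strip $P+\R_{\ge0}w$ then has no lattice point outside $P$. For an irrational direction this contradicts Kronecker's theorem. For a rational direction it forces $P$ to lie between adjacent lattice lines, so that $\rho(P)=3$.

Let $\rho(P)\geq4$. We shall show that, for large $K$ and uniformly in large $T$,
\begin{equation}
\Big\langle\,\text{number of copies of $X_P$ with }\max_j m_j>K\min_j m_j\Big\rangle_T\ll K^{-1/3}.
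\label{tail}
\end{equation}
Each such copy gives an integer matrix $E$ with columns $e_j=m_j(x_j,1)$, where $\Pi=\conv(x_j)$ cuts out $P$. It suffices to count these matrices. All the $x_j$ lie in the fixed disc. We may assume that the sector is $I=\{1,2\}$ and that $m_1\le m_2$. Then $m_2\ll m_3$, $m_j\asymp m_3$ for $j\ge3$, and $\epsilon=m_1/m_3\ll1/K$.

Let $\beta$ be the affine function on the plane with $\beta(x_1)=1$ and $\beta(x_2)=\beta(x_3)=0$. For $j>3$ we have $\beta(x_j)=U_{1j}m_1/m_j$, so $|\beta(x_j)|\le C\epsilon$. Thus $x_1$ is a vertex of $\Pi$. Prolong the two edges at $x_1$ to the line $\beta=-C\epsilon$. This gives a triangle of bounded size which contains $\Pi$ and agrees with it where $\beta\ge C\epsilon$. Since $\rho(P)\ge4$, the triangle contains a lattice point $v\notin\Pi$. So there is a lattice point $v\ne x_2$, from a fixed finite set, within distance $O(\epsilon)$ of the line $x_2x_3$.

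Fix $v$ and dyadic ranges $\mu_i\le m_i<2\mu_i$ for $i=1,2,3$. From now on put $\epsilon=\mu_1/\mu_3$, which changes it by a bounded factor. There are $O(\mu_i^3)$ choices of $e_i$ for $i=1,2,3$, and the condition on $v$ reduces this number in one of two ways.
\begin{itemize}
\item If $|x_2-v|<\sqrt\epsilon$, then $m_2(x_2-v)$ is a non-zero integer vector of length less than $m_2\sqrt\epsilon$. This leaves $O(\mu_2^3\,\epsilon)$ choices of $e_2$.
\item If $|x_2-v|\ge\sqrt\epsilon$, then $x_3$ lies within $O(\sqrt\epsilon)$ of the line $x_2v$. Given $e_2$, this leaves $O(\mu_3^3(\sqrt\epsilon+1/\mu_3))=O(\mu_3^3\sqrt\epsilon)$ choices of $e_3$.
\end{itemize}
Each remaining $e_j$ has bounded coordinates in the basis $e_1,e_2,e_3$. It therefore has $\ll|\det(e_1,e_2,e_3)|\ll\mu_1\mu_2\mu_3$ possible values. Altogether there are $\ll(\mu_1\mu_2\mu_3)^n\sqrt\epsilon$ matrices.

For $\epsilon=2^{-k}$ there are $O(k)$ values of $\mu_2/\mu_1$. The sum over $\mu_1$ is geometric and is cut off by (\ref{product}). The total is
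\[
\ll T^n\sum_{2^k\ge cK}k\,2^{-k/2}\ll T^nK^{-1/3},
\]
which proves (\ref{tail}).

The remaining copies are those in the window $m_i\le Km_j$, for all $i\neq j$. By Step 4, their number is a bounded and almost everywhere continuous function of $(\Lambda_Q(0),V)$. Its distribution and its mean therefore converge as $T\to\infty$. Letting $K\to\infty$ and using (\ref{tail}) proves (ii).

\medskip
The toric diagram of $L^{a,b,c}$ is a quadrilateral. Hence \emph{every $L^{a,b,c}$ is a decay product of a positive fraction of the unstable conifolds.} The conifold and all the $L^{a,b,a}$ have diagrams between adjacent lattice lines, so they fall under (i).

For $Y^{p,q}$, with $0\le q<p$, we can decide between the two cases completely. Its diagram has vertices $(0,0),(1,0),(0,p),(-1,k)$, with $k=p-q$. We claim that
\begin{equation}
\rho(Y^{p,q})=\begin{cases}3,& q=p-1,\\ 4,& q\le p-2.\end{cases}
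\label{ypq}
\end{equation}
The case $p=1$ is the conifold. For $k=1$ and $p\ge2$, take the triangle with vertices $(0,p)$ and $\pm\frac{p}{2p-1}(2,-1)$. It meets only the lattice columns with first coordinate $-1,0,1$, in the intervals $[\frac12,1]$, $[0,p]$ and $[-\frac12,0]$. So it cuts out the diagram.

For $k\ge2$ we use a hiding set, in the sense of \cite{kw}. The four points $(1,\pm1)$ and $(-1,k\pm1)$ lie outside the diagram. The midpoint of any two of them lies in it, because $0\le(k-2)/2$ and $(k+2)/2\le p$. No half plane containing the diagram can exclude two of these points. Four sides are thus needed, which proves (\ref{ypq}).

It follows that $Y^{p,p-1}$, which includes the example $Y^{3,2}$ of \cite{ss}, is produced of order $(\log T)^2$ times by almost every orbifold and almost every unstable conifold. No other $Y^{p,q}$ is a decay product of an abelian orbifold, and unstable conifolds produce each of them a bounded number of times on average.

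Explicit parents are easy to find. Moving the vertex $(0,0)$ to $(0,-\frac13)$ adds no lattice point. The resulting cone has generators $(1,0,1)$, $(-1,k,1)$, $(0,p,1)$, $(0,-1,3)$, all with odd last entry. They generate $\Z^3$ if $\gcd(3p+1,p+q)=1$. In that case
\begin{equation}
Q=\big(3p+1,\ 3p+1,\ -(3p-3q+2),\ -(p+q)\big)
\end{equation}
decays to $Y^{p,q}$ in both string theories. For example, $(7,7,-8,-2)$ decays to $Y^{2,0}$.

\medskip
We finish with the reverse engineering problem of \cite{ss}. A supersymmetric abelian orbifold has a simplex as its diagram, so Result A already places any finite list of these among the decay products. Orbifolds with chiral tachyons cannot survive to the infrared, but they all occur in other phases.

\medskip\noindent
{\bf Result C.} {\it Fix any finite list of abelian orbifolds of $\C^d$, given by simplicial cones $\sigma_1,\dots,\sigma_k$. In Type II assume that each has a GSO projection, that is, a parity $\chi$ equal to one on its primitive generators. Then, for every $r\geq1$ and every $\Omega$, the enlarged GLSM of almost every model has a phase in which all $k$ orbifolds occur at once.}

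\medskip
We first put each $\sigma_i$ in a standard form. Choose a primitive functional $\ell_1$ in the interior of its dual cone. In Type II we can take $\ell_1\equiv\chi$ modulo $2$, by choosing any interior functional in this class and dividing by its odd content. Complete $\ell_1$ to a basis, and add large multiples of $\ell_1$ to $\ell_2,\dots,\ell_d$ so that all are interior. Finally replace $\ell_1$ by $\ell_1+\dots+\ell_d$. In Type II the new basis sums to $\chi$ modulo $2$. In these coordinates the generators of $\sigma_i$ have positive integer entries, with odd sum in Type II. Let $K$ bound these sums for all $i$.

Now let $\cT$ consist of the type of flat space, for which $F$ is the convex hull of a basis of allowed vectors. It has $\kappa>0$. Given $\delta>0$, by (\ref{erg}) we can choose $R$ so that $\Phi_R\ge k$ outside a set of measure $\delta$. Fix a facet $I$, and one good cube $z$ for each $T$. By Steps 3 and 5, for large $T$ all but a fraction $O(\delta)$ of the models have three properties:
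\begin{itemize}
\item the cube holds $k$ flat decay products $\ell^{(1)},\dots,\ell^{(k)}$;
\item $H\ge\delta T$;
\item $\Lambda_Q(z)$ lies in a compact set depending only on $\delta$.
\end{itemize}
As a dual vector of $\Lambda_Q(z)$, each $\ell^{(i)}$ has coordinates $\asymp m_je^{-u_j(z)}$, $j\le d$. These are comparable to one another, and the length of the vector is bounded below by compactness. Together with (\ref{sector}), this gives $\ell^{(i)}(e_j)\gg e^{\sqrt L}$ for all $j$. So all these values exceed $K$ for large $T$.

Identify the standard basis for $\sigma_i$ with the vertices of the simplex $F^{(i)}$ belonging to $\ell^{(i)}$. Each generator $v$ of $\sigma_i$ becomes an allowed vector in the interior of the cone over $F^{(i)}$, with $\ell^{(i)}(v)\le K$. If $v=\sum\lambda_je_j$ with $\lambda_j\ge0$, it follows that $\sum\lambda_j<1$. So $v\in S$, and $\phi_v$ is a tachyonic field of the enlarged GLSM.

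Set $\eta_v=\ell^{(i)}(v)$ for the generators of $\sigma_i$, and $\eta_v=0$ for all other fields. At the point $x=\ell^{(i)}$ of (\ref{moment}), the $d$ fields belonging to $\sigma_i$ vanish. The fields with $\eta_v=0$ are non-zero there. So are those belonging to $\sigma_j$ with $j\ne i$. Indeed, the non-zero functional $\ell^{(i)}-\ell^{(j)}$ is non-negative on the cone over $F^{(j)}$, and hence positive in its interior.

Each $\ell^{(i)}$ is thus a vertex at which exactly the fields of $\sigma_i$ vanish. This persists under a small generic change of $\eta$, which gives the required phase. Since $\delta$ was arbitrary, Result C follows.

\section{Conclusions}

We have passed from the model by model analysis of \cite{nar2,ss} to statements about almost all charge matrices, in any rank and dimension. The content of the infrared phase obeys the law (\ref{law}). In three dimensions, the integer $\rho$ decides whether a Calabi--Yau singularity is an abundant decay product, a rare one, or impossible. Any finite list of abelian orbifolds appears in one phase of almost every model, already with a single $U(1)$.

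Several questions remain. Our proof gives no rate of convergence, whereas an error term is known for the mean in the simplicial case \cite{ill2}. It treats types of bounded level, and so does not give the total number of decay products over all levels. For $d\ge4$, the types with $\kappa_\tau=0$ may grow with intermediate powers of $\log T$, which we have not determined. For general $L^{a,b,c}$, the choice between $\rho=3$ and $\rho=4$ is algorithmic, and a closed criterion like (\ref{ypq}) would be useful.

Finally, a decay product that is not Calabi--Yau is stable only within the chiral ring described by the GLSM. Operators from other rings can resolve it further \cite{mnp}. Result A gives the abundance of each such type, which is the input needed to count the products of this second stage.

\end{document}
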